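\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F^*}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Robust Standard Errors Beyond Leverage One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
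This paper determines when the standard error of an OLS coefficient can be estimated consistently in a regression with $n$ observations, $K$ controls and heteroskedasticity of unknown form. Existing general results either keep every leverage below one half or restrict the size of the regression function. We show that neither condition is needed when the regressor of interest is close to a linear function of the controls plus rescaled noise. The estimator of Cattaneo, Jansson and Newey (2018), computed with a generalized inverse, then gives valid $t$-tests for every matrix of controls, provided that $n-K$ grows faster than $\sqrt n$. No estimator can improve on this threshold. The result extends to clustered and serially correlated noise. For an arbitrary design we find the minimax error of variance estimation up to a constant, and we show that one half is a true barrier if the regressors are left unrestricted.
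\end{abstract}

\section{Introduction}

Applied regressions often contain many controls, such as fixed effects, interactions and series terms. Interest usually lies in a few coefficients, and inference relies on the robust standard errors of \cite{eicker} and \cite{white}, or on their versions for clusters \citep{lz} and time series \citep{nw}. These standard errors treat the residuals as if they were the errors. This fails when the number of controls $K$ is comparable to the sample size $n$, as \cite{sw} showed for short panels.

\cite{cjn} studied the general problem. They proved that White's estimator and the corrections of \cite{mw} are inconsistent when $K/n$ does not vanish, and they proposed a consistent replacement. It inverts the entrywise square $M\circ M$ of the matrix $M$ that projects out the controls. Their theorem requires the largest leverage to stay below $1/2$, which makes $M\circ M$ diagonally dominant. The condition forces $K<n/2$. It can also fail for small $K$, for instance when one fixed effect is attached to only two observations.

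Subsequent work relaxed the condition at a price. The leave-out estimators of \cite{kss} and \cite{jochmans} only need leverages bounded away from one. They depend on the level of the outcome, however, and their consistency requires a bound on the regression function. \cite{dobriban} studied $M\circ M$ in random designs and bounded its eigenvalues for $K/n<1/2$. \cite{verdier} treated sparsely matched two-way fixed effects. For clustered data, \cite{dadamo} extended the estimator of \cite{cjn} under a high-level bound on the inverse matrix, and \cite{boot} derived unbiased estimators. To our knowledge, the basic question has remained open. If the coefficients on the controls are unrestricted, does a consistent robust standard error exist once leverage reaches one half?

In this paper, we answer this question using an idea of \cite{gklv}. They write a regressor as a shifted and rescaled stationary sequence and condition on the shifts and scales. Sums over the stationary component are then controlled by the Euclidean norm of their weights, however irregular the weights are, and no design matrix has to converge. They consider a fixed number of regressors. We place the entire matrix of controls in the conditioning set and apply the same principle to quadratic forms. The matrix $M\circ M$ may be singular or badly conditioned, but the stochastic component of the regressor has little weight in the offending directions. No bound on the inverse is therefore needed.

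We obtain four results.
\begin{enumerate}
\item If the regressors of interest are approximately linear in the controls, the robust $t$-statistic is asymptotically normal for every matrix of controls with $(n-K)/\sqrt n\to\infty$.
\item The same construction gives cluster-robust and autocorrelation-robust standard errors, again with no condition on leverage.
\item If the controls are rescaled independent noise, the regressors of interest can be arbitrary and $K/n$ can have any limit below one.
\item For every design, the minimax error of variance estimation equals an explicit index up to a constant. This shows that the threshold $\sqrt n$ is sharp. It also shows that the bound $1/2$ is sharp when neither the regressors nor the controls are restricted.
\end{enumerate}

The form of the estimator is classical. It belongs to the family of minimum norm quadratic estimators of \cite{hrk} and \cite{rao}, and its description as a projection follows \cite{seely}. Our contribution is the theory of its consistency and the matching impossibility results.

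Section~\ref{s:main} presents the setting and the main result. Section~\ref{s:dep} treats dependent noise and Section~\ref{s:rand} treats random controls. Section~\ref{s:lim} contains the lower bounds, and Section~\ref{s:con} concludes. All proofs are in the Supplement.

\section{OLS inference with many controls}\label{s:main}

We consider the model
\begin{equation}\label{model}
y=X\beta+W\gamma+u,
\end{equation}
where $X$ is an $n\times p$ matrix with $p$ fixed, and $W$ is a matrix of controls of rank $K<n$. All quantities may depend on $n$. The parameters $\beta$ and $\gamma$ are unrestricted. Let $M$ be the orthogonal projection onto the complement of the column space of $W$, and set
\[
r=n-K,\qquad \widehat X=MX.
\]
The leverage of observation $i$ is $1-M_{ii}$.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\langle A,B\rangle=\tr(A'B)$, and $\circ$ for the entrywise product. The letters $c$ and $C$ denote positive constants that do not depend on $n$.

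The following property describes the stochastic components of both the noise and the regressors.

\begin{definition}
A zero mean random vector $\xi\in\mathbb R^n$ is $\nu$-regular if $\|E\xi\xi'\|\le\nu$ and $\var(\xi'B\xi)\le\nu^2\|B\|_F^2$ for every symmetric matrix $B$.
\end{definition}

Independent variables with bounded fourth moments form a $\nu$-regular vector with $\nu$ bounded. Lemma~\ref{l:suff} below gives further cases.

Let $\cF$ be an information set that contains $W$ and the means and scale factors of the regressors. We condition on $\cF$ throughout and treat these quantities as non-random. Let $\cG\supset\cF$ also contain $X$ and any scale factors of the noise.

\begin{assumption}\label{a:u}
Given $\cG$, the noise $u$ has zero mean and covariance matrix $\Sigma$, and is $\nu_u$-regular.
\end{assumption}

\begin{assumption}\label{a:x}
$X=\mu+V$, where $\mu$ is $\cF$-measurable. For every unit vector $\theta\in\mathbb R^p$, given $\cF$, the vector $V\theta$ is $\nu_x$-regular and $E\|MV\theta\|^2\ge cr$.
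\end{assumption}

The leading case is the structure of \cite{gklv},
\[
x_{ik}=\mu_{ik}+g_{ik}\eta_{ik},\qquad u_i=h_i\varepsilon_i,
\]
with standardized components $\eta$, $\varepsilon$ and scale factors that are bounded above and below. The scale factors need not be smooth. Here $h_i$ may depend on all of $X$ and $W$ in any way. We do require strict exogeneity, because OLS with many regressors can be seriously biased without it \citep{ms}. The numbers $\nu_u$ and $\nu_x$ are non-random and may grow with $n$.

\medskip\noindent\textbf{Standard errors.}
Let $\widehat\beta=(\widehat X'\widehat X)^{-1}\widehat X'y$ and $\widehat u=M(y-X\widehat\beta)$. Fix $\ell\in\mathbb R^p$, $\ell\neq0$, and set
\[
\omega=\widehat X(\widehat X'\widehat X)^{-1}\ell,\qquad a=\omega/\|\omega\|,\qquad \sigma^2=a'\Sigma a.
\]
Then $\ell'(\widehat\beta-\beta)=\|\omega\|\,a'u$. The only unknown in its conditional variance is $\sigma^2$.

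The researcher chooses a symmetric set $\cP$ of index pairs for which errors may be correlated. It always contains the pairs $(i,i)$. Let $\cS$ be the space of symmetric matrices that vanish outside $\cP$, and define
\[
\cL=\{MDM:\ D\in\cS\},\qquad d=\dim\cL\le\dim\cS.
\]
Let $\Pi$ be the orthogonal projection onto $\cL$ in the Frobenius inner product. The variance estimator, its design index and the $t$-statistic are
\begin{equation}\label{est}
\widehat\sigma^2=\widehat u'\,\Pi(aa')\,\widehat u,\qquad
\vartheta=\|\Pi(aa')\|_F,\qquad
t_n=\frac{\ell'(\widehat\beta-\beta)}{\|\omega\|\,\widehat\sigma}.
\end{equation}
We set $t_n=0$ if $\widehat X$ is rank deficient or $\widehat\sigma^2\le0$. Under the conditions of our limit theorems this event has vanishing probability.

To compute $\widehat\sigma^2$, take any $D\in\cS$ that solves
\[
(MDM)_{ij}=a_ia_j,\qquad (i,j)\in\cP,
\]
and evaluate $\widehat u'D\widehat u$. These are the normal equations of the projection, so a solution always exists. If $\cP$ is the diagonal, then
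\begin{equation}\label{diagest}
\widehat\sigma^2=(a\circ a)'(M\circ M)^{+}(\widehat u\circ\widehat u),\qquad
\vartheta^2=(a\circ a)'(M\circ M)^{+}(a\circ a),
\end{equation}
where $+$ denotes the Moore--Penrose inverse. This is White's estimator when $K=0$, and it is the estimator of \cite{cjn} when $M\circ M$ is invertible.

\medskip\noindent\textbf{Consistency.}
The first theorem holds for every design and every sample size.

\begin{theorem}\label{t:bound}
Suppose that Assumption~\ref{a:u} holds and $\widehat X$ has full rank. Then, for every $\Sigma_0\in\cS$,
\begin{equation}\label{bound}
E\big[|\widehat\sigma^2-\sigma^2|\,\big|\,\cG\big]\le 4p\,\nu_u\vartheta+\|\Sigma-\Sigma_0\|+\vartheta\|\Sigma-\Sigma_0\|_F.
\end{equation}
If $\Sigma\in\cS$, the last two terms can be dropped.
\end{theorem}

Consistency therefore reduces to $\vartheta\to0$. If every leverage is at most $1/2-c$, diagonal dominance in \eqref{diagest} gives $\vartheta\le C\max_i|a_i|$. This is the case covered by \cite{cjn}. The next theorem bounds $\vartheta$ with no reference to leverages or eigenvalues.

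\begin{theorem}\label{t:key}
Suppose that Assumption~\ref{a:x} holds and
\begin{equation}\label{rho}
\rho_n=\frac{\nu_x\sqrt d}{r}+\frac{\|M\mu\|}{\sqrt r}\to0.
\end{equation}
Then $\widehat X$ has full rank with probability tending to one, and $\vartheta=O_p(\rho_n)$.
\end{theorem}

The reason is a count of dimensions. The matrix $aa'$ has unit norm in a space of dimension $r(r+1)/2$. The stochastic component of the regressor spreads this norm over that space, so a subspace of dimension $d$ chosen beforehand receives a share of order $d/r^2$ of its square.

\medskip\noindent\textbf{Asymptotic normality.}
For heteroskedastic noise we have $d\le n$. This gives the main result of the section.

\begin{corollary}\label{c:main}
Let $\cP$ be the diagonal, and let Assumptions~\ref{a:u} and~\ref{a:x} hold with bounded $\nu_u,\nu_x$. Suppose that, given $\cG$, the $u_i$ are independent, or form a martingale difference sequence, with variances at least $c$. If
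\begin{equation}\label{maincond}
\frac{n-K}{\sqrt n}\to\infty,\qquad \|M\mu\|^2=o(n-K),
\end{equation}
then
\[
t_n\to_d\cN(0,1),\qquad
\frac{\widehat\sigma^2}{\sigma^2}=1+O_p\Big(\frac{\sqrt n}{n-K}+\frac{\|M\mu\|}{\sqrt{n-K}}\Big).
\]
\end{corollary}

No other condition is placed on $W$. Leverages may equal one, $M\circ M$ may be singular, and $K/n$ may tend to one. The statistic does not depend on $\gamma$, so the conclusion is uniform in $\gamma$.

The second condition in \eqref{maincond} says that the controls capture the conditional mean of $X$ up to a negligible error. It holds exactly if $X$ is randomly assigned within strata whose indicators belong to $W$, or if $E[X|W]$ is linear in $W$. \cite{cjn} do not need this condition under their leverage bound. Example~\ref{ex:half} shows that the two conditions cannot both be dropped.

\begin{remark}{\rm
The index $\vartheta$ is computed from the design alone, so it can be reported as a diagnostic. For standard normal noise, $u'\Pi(aa')u$ has mean one and variance $2\vartheta^2$. Thus $\vartheta^{-2}$ plays the role of the number of degrees of freedom.}
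\end{remark}

The outcome equation may also contain an approximation error.

\begin{corollary}\label{c:approx}
Suppose that the assumptions of Corollary~\ref{c:main} hold, $r\ge cn$, and the rows of $V$ are uncorrelated given $\cF$. Let $y=X\beta+W\gamma+f+u$, where $f$ is $\cF$-measurable and $\|Mf\|^2(1+\|M\mu\|^2)=o(n)$. Then $t_n\to_d\cN(0,1)$.
\end{corollary}

We end the section with sufficient conditions for regularity.

\begin{lemma}\label{l:suff}
A zero mean vector $\xi$ with covariance matrix $S$ is $\nu$-regular with
\begin{equation}\label{cum}
\nu^2=2\|S\|^2+\max_{i,j}\sum_{k,l}|\cum(\xi_i,\xi_j,\xi_k,\xi_l)|.
\end{equation}
In particular:

{\rm(i)} $\nu\le Cm$ if $E\xi_i^4\le C$ and $\xi$ consists of independent clusters of size at most $m$.

{\rm(ii)} $\nu\le C$ if $\xi_i=\sum_{j\ge0}\psi_j\varepsilon_{i-j}$, where $\sum_j|\psi_j|<\infty$ and the $\varepsilon_j$ are i.i.d.\ with zero mean and finite fourth moment.

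{\rm(iii)} If $\xi$ is $\nu$-regular and $|h_i|\le\bar h$, then $(h_i\xi_i)$ is $\bar h^2\nu$-regular.
\end{lemma}

\section{Regression with clustered and serially correlated noise}\label{s:dep}

The set $\cP$ enters Theorem~\ref{t:key} only through the dimension $d$. Dependent noise therefore requires little additional work.

\medskip\noindent\textbf{Clustered noise.}
Partition the sample into clusters of sizes $n_1,\dots,n_J$. Let $\cP$ consist of the pairs that lie in the same cluster, so that $d\le\sum_jn_j^2$. For $K=0$, \eqref{est} is the usual cluster-robust estimator.

\begin{theorem}\label{t:clu}
Let Assumptions~\ref{a:u} and~\ref{a:x} hold. Suppose that, given $\cG$, the clusters of $u$ are independent or form a martingale difference sequence. If $\rho_n\to0$ and $\nu_u\rho_n/\sigma^2\to_p0$, then $\widehat\sigma^2/\sigma^2\to_p1$ and $t_n\to_d\cN(0,1)$.
\end{theorem}

To interpret the conditions, let $M\mu=0$, $\sigma^2\ge c$ and $m=\max_jn_j$. If dependence within clusters is weak, so that $\nu_u$ and $\nu_x$ are bounded, it suffices that
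\[
(n-K)\Big/\Big(\sum_jn_j^2\Big)^{1/2}\to\infty.
\]
When $K/n$ stays below one, this only requires $m=o(n)$. If dependence within clusters is arbitrary, and both $u$ and $V$ satisfy Lemma~\ref{l:suff}(i), it suffices that $m^5n=o(r^2)$. In both cases the controls may be nested in the clusters, cut across them, or both.

\medskip\noindent\textbf{Serially correlated noise.}
Let $\cP=\{(s,t):|s-t|\le b\}$ for a bandwidth $b=b_n$. The covariance matrix need no longer belong to $\cS$.

\begin{assumption}\label{a:ts}
$u_t=h_t\sum_{j\ge0}\psi_j\varepsilon_{t-j}$, where $c\le h_t\le C$ is $\cG$-measurable. The $\varepsilon_t$ are i.i.d.\ and independent of $\cG$, with zero mean, unit variance and finite fourth moment. Moreover, $\sum_j\psi_jz^j\ne0$ for $|z|=1$, and $|\psi_j|\le\bar\psi_j$ for a non-increasing summable sequence $\bar\psi_j$.
\end{assumption}

\begin{theorem}\label{t:hac}
Let Assumptions~\ref{a:x} and~\ref{a:ts} hold with bounded $\nu_x$, and let $r\ge cn$. Suppose that
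\[
b\to\infty,\qquad b=o(n),\qquad \|M\mu\|^2=o(n),\qquad \|M\mu\|^2\sum_{k>b}\bar\psi_k^2\to0.
\]
Then $\widehat\sigma^2/\sigma^2\to_p1$ and $t_n\to_d\cN(0,1)$.
\end{theorem}

If $M\mu=0$, the bandwidth conditions are just $b\to\infty$ and $b/n\to0$. They are not affected by the presence of a number of controls proportional to $n$.

\section{Regression with rescaled random controls}\label{s:rand}

We now drop Assumption~\ref{a:x} and place the stochastic component in the controls. In this section $W$ is random and $\cP$ is the diagonal.

\begin{assumption}\label{a:w}
The rows of $W$ are $w_i'$, where $w_i=g_i\Gamma\eta_i$, $\Gamma$ is an invertible $K\times K$ matrix, and $c\le g_i\le C$. Both $\Gamma$ and the $g_i$ are non-random. The entries of $\eta_1,\dots,\eta_n$ are i.i.d.\ from a fixed distribution with zero mean, unit variance and a finite moment of order $4+\delta$, for some $\delta>0$. Moreover, $K/n\to\phi\in(0,1)$.
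\end{assumption}

\begin{theorem}\label{t:rand}
Under Assumption~\ref{a:w}, $\lambda_{\min}(M\circ M)\ge c$ with probability tending to one. If in addition $u$ satisfies the conditions of Corollary~\ref{c:main}, $\widehat X$ has full rank and $\max_i|a_i|\to_p0$, then $t_n\to_d\cN(0,1)$.
\end{theorem}

Here $X$ may be any function of $W$, and it may include an intercept. The condition on $\max_i|a_i|$ is the usual requirement that no single observation dominates the estimate. The first claim extends the eigenvalue bound of \cite{dobriban} from $\phi<1/2$ to all $\phi<1$. Its proof shows that $M\circ M$ is close to a diagonal matrix plus a matrix of rank one, in the spirit of the results of \cite{elkaroui} for kernel matrices.

\section{Limits of robust inference}\label{s:lim}

In this section we ask what any estimator can achieve. Fix a design $(X,W)$ with $\widehat X$ of full rank, and a set $\cP$. Let $\mathcal M$ be the family of models \eqref{model} in which $\beta$ and $\gamma$ are arbitrary, $u$ is $3$-regular, and $\Sigma\in\cS$ has all its eigenvalues in $[1/2,3/2]$. Every normal vector with such a covariance matrix is $3$-regular. Define
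\begin{equation}\label{kappa}
\kappa=\max\big\{a'Da:\ D\in\cS,\ \|D\|\le1,\ \|MDM\|_F\le1\big\}.
\end{equation}
This measures how far $\sigma^2$ can be moved by a change in $\Sigma$ that is hard to detect from the residuals. It is a modulus of continuity in the sense of \cite{donoho}. Clearly $\kappa\le\vartheta\le1$, since $a'Da=\langle\Pi(aa'),MDM\rangle$.

\begin{theorem}\label{t:minimax}
For every design and every $n$, the following statements hold.

{\rm(i)} There is a matrix $A$, depending only on the design, $\ell$ and $\cP$, such that
\[
\sup_{\mathcal M}E|\widehat u'A\widehat u-\sigma^2|\le12p\,\kappa.
\]

{\rm(ii)} Every estimator $\widetilde\sigma^2$ satisfies
\[
\sup_{\mathcal M}P\big(|\widetilde\sigma^2-\sigma^2|\ge\kappa/4\big)\ge1/3,
\]
even if the noise is known to be normal.

Hence, along any sequence of designs, a uniformly consistent standard error exists if and only if $\kappa\to0$.
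\end{theorem}

Part (ii) covers all measurable functions of the data, including those that depend on the level of the outcome. Its first consequence is that the thresholds in Sections~\ref{s:main} and~\ref{s:dep} are sharp.

\begin{corollary}\label{c:sharp}
Let $p=1$ and let the entries of $(X,W)$ be i.i.d.\ $\cN(0,1)$. Let $\cP$ correspond to $n/m\to\infty$ clusters of size $m\ge1$. Then
\[
\kappa\asymp_p\min\Big\{1,\frac{\sqrt{nm}}{n-K}\Big\},
\]
where $\asymp_p$ means that the ratio of the two sides and its inverse are $O_p(1)$. A uniformly consistent standard error exists if and only if $(n-K)/\sqrt{nm}\to\infty$. In that case \eqref{est} attains the minimax rate.
\end{corollary}

For $m=1$ this is the first condition in \eqref{maincond}. The second consequence concerns the constant $1/2$.

\begin{example}\label{ex:half}{\rm
Let $k_0$ be an integer with $n/4<k_0<n/2$. Let $W$ contain the constant and the sequences $\cos(2\pi kt/n)$, $\sin(2\pi kt/n)$, $1\le k<k_0$. Every leverage equals $K/n=(2k_0-1)/n$, and this ratio can have any limit in $[1/2,1)$. Take $p=1$, let $\cP$ be the diagonal, and set
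\[
x_t=\cos(2\pi k_0t/n)+\eta_t,\qquad \eta_t\ \text{i.i.d. }\cN(0,1).
\]
Then $\kappa\ge1/4-o_p(1)$, so no uniformly consistent standard error exists.}
\end{example}

When $K/n$ has a limit below one, this design meets every design condition of Corollary~\ref{c:main} except $\|M\mu\|^2=o(r)$. Thus the leverage bound of \cite{cjn} cannot be raised for general regressors. The example also shows that the restrictions on the regression function in \cite{kss} and \cite{jochmans} cannot simply be removed by using a different estimator.

\section{Conclusion}\label{s:con}

Whether leverage one half obstructs robust inference depends on the regressors. It does if they are unrestricted. It does not if the regressors of interest are linear in the controls up to a stochastic component, or if the controls are rescaled independent noise. In the first of these two cases, one tuning-free estimator is valid under heteroskedasticity for all controls until only about $\sqrt n$ degrees of freedom remain, and no estimator can go further. The same construction handles clustered and serially correlated noise. Our results assume strict exogeneity and a fixed number of coefficients of interest, and we do not claim that the condition for large, strongly dependent clusters is optimal. The finite-sample performance of the estimator remains to be studied by simulation.

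\newpage
\begin{center}
{\Large Supplement to ``Robust Standard Errors Beyond Leverage One Half''}
\end{center}

Sections~\ref{p:main} to~\ref{p:lim} prove the results in the order in which they were stated. Section~\ref{p:aux} contains three auxiliary lemmas, whose proofs do not use those results, except for Theorem~\ref{t:bound} in Lemma~\ref{l:clt}. We write $P_X$ for the projection onto the columns of $\widehat X$. Then $\widehat u=(M-P_X)u$ in model \eqref{model}, and $Ma=a$.

\section{Proofs of Theorems \ref{t:bound} and \ref{t:key}, Corollaries \ref{c:main} and \ref{c:approx}, and Lemma \ref{l:suff}}\label{p:main}

\noindent\textbf{Proof of Theorem~\ref{t:bound}.}
Apply Lemma~\ref{l:quad} with $A=\Pi(aa')$. The matrix $A-aa'$ is orthogonal to $\cL$ and equals $M(A-aa')M$. Hence
\[
\langle A-aa',\Sigma_0\rangle=\langle A-aa',M\Sigma_0M\rangle=0.
\]
Therefore
\[
|\langle A-aa',\Sigma\rangle|=|\langle A-aa',\Sigma-\Sigma_0\rangle|\le\vartheta\|\Sigma-\Sigma_0\|_F+\|\Sigma-\Sigma_0\|,
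\]
which proves \eqref{bound}. \hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem~\ref{t:key}.}
First note that $d\ge r$. Indeed, write $M=UU'$, where $U$ is $n\times r$ with orthonormal columns and rows $U_i'$. If $D$ has a single unit entry at $(i,i)$, then $U'DU=U_iU_i'$. There are $r$ linearly independent rows $U_i'$, and the corresponding matrices $U_iU_i'$ are linearly independent.

Fix a unit vector $\theta$. Put $v=V\theta$ and $S=E[vv']$. Let $B_1,\dots,B_d$ be an orthonormal basis of $\cL$. These matrices are $\cF$-measurable and satisfy $B_j=MB_jM$. By regularity and Bessel's inequality,
\begin{align}
E\|\Pi(Mvv'M)\|_F^2&=\sum_{j=1}^dE(v'B_jv)^2
=\sum_{j=1}^d\langle B_j,MSM\rangle^2+\sum_{j=1}^d\var(v'B_jv)\nonumber\\
&\le\|MSM\|_F^2+\nu_x^2d\le\nu_x^2(r+d)\le2\nu_x^2d.\label{key}
\end{align}
Regularity also gives $\var(v'Mv)\le\nu_x^2r$.

Put $Z=MV$. The maps $\theta\mapsto\Pi(Z\theta\theta'Z')$ and $\theta\mapsto\theta'Z'Z\theta$ are quadratic in $\theta\in\mathbb R^p$. By polarization, each is determined linearly by its values at finitely many fixed unit vectors. Thus
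\begin{equation}\label{unif}
\sup_{\|\theta\|=1}\|\Pi(Z\theta\theta'Z')\|_F=O_p(\nu_x\sqrt d),\qquad
\|Z'Z-EZ'Z\|=O_p(\nu_x\sqrt r).
\end{equation}

Since $d\ge r$, \eqref{rho} gives $\nu_x\sqrt r=o(r)$ and $\|M\mu\|=o(\sqrt r)$. By Assumption~\ref{a:x} and \eqref{unif}, with probability tending to one,
\begin{equation}\label{smin}
\lambda_{\min}(\widehat X'\widehat X)\ge cr.
\end{equation}
On this event $a=\widehat X\theta$ for a random vector $\theta$ with $\|\theta\|^2\le C/r$. Then
\[
\|a-Z\theta\|=\|M\mu\theta\|\le C\|M\mu\|/\sqrt r=:\epsilon_n,
\qquad
\|aa'-Z\theta\theta'Z'\|_F\le\epsilon_n(2+\epsilon_n).
\]
Since $\Pi$ is a contraction, \eqref{unif} yields
\[
\vartheta\le\|\Pi(Z\theta\theta'Z')\|_F+\epsilon_n(2+\epsilon_n)=O_p\big(\nu_x\sqrt d/r+\epsilon_n\big)=O_p(\rho_n).
\]
This completes the proof. \hfill$\Box$

\medskip\noindent\textbf{Proof of Corollary~\ref{c:main}.}
Here $\Sigma$ is diagonal, $\sigma^2\ge c$ and $d\le n$. By \eqref{maincond}, $\rho_n\to0$. The rate follows from Theorems~\ref{t:bound} and~\ref{t:key} and Markov's inequality. Normality follows from Lemma~\ref{l:clt} with clusters of size one. \hfill$\Box$

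\medskip\noindent\textbf{Proof of Corollary~\ref{c:approx}.}
We may replace $f$ by $Mf$. Put $q=1+\|M\mu\|$, so that $q\|f\|=o(\sqrt n)$. We have
\[
\widehat X'f=(M\mu)'f+V'f=O_p(q\|f\|)=o_p(\sqrt n).
\]
By \eqref{smin}, $\|P_Xf\|=o_p(1)$, and hence $a'f=o_p(1)$. It remains to show that $f$ changes $\widehat\sigma^2$ by $o_p(1)$.

Let $A=\Pi(aa')$. The residual vector is now $(M-P_X)u+\widetilde f$, where $\widetilde f=f-P_Xf$. Theorem~\ref{t:key} gives $\vartheta\|f\|=O_p(q\|f\|/\sqrt n)=o_p(1)$. The cross term $\widetilde f'A(M-P_X)u$ has conditional variance at most $\nu_u\vartheta^2\|f\|^2=o_p(1)$. Also,
\[
|\widetilde f'A\widetilde f-f'Af|\le2\vartheta\|f\|\,\|P_Xf\|=o_p(1).
\]

Finally, $f'Af=a'Ba$, where $B=\Pi(ff')$ is $\cF$-measurable and $\|B\|_F\le\|f\|^2$. For a fixed unit vector $\theta$, the covariance matrix $S$ of $v=V\theta$ is diagonal, so $MSM\in\cL$ and
\[
E[v'Bv]=\langle B,MSM\rangle=f'Sf\le\nu_x\|f\|^2.
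\]
By regularity, $v'Bv=O_p(\|f\|^2)$. Moreover,
\[
\theta'\mu'Bv=O_p(q\|f\|^2),\qquad |\theta'\mu'B\mu\theta|\le q^2\|f\|^2.
\]
Polarization gives $\|\widehat X'B\widehat X\|=O_p(q^2\|f\|^2)=o_p(n)$. By \eqref{smin}, $a'Ba=o_p(1)$. The claim now follows from Corollary~\ref{c:main}. \hfill$\Box$

\medskip\noindent\textbf{Proof of Lemma~\ref{l:suff}.}
For symmetric $B$,
\[
\var(\xi'B\xi)=2\tr(BSBS)+\sum_{i,j,k,l}B_{ij}B_{kl}\cum(\xi_i,\xi_j,\xi_k,\xi_l).
\]
The first term is at most $2\|S\|^2\|B\|_F^2$. In the second, use $2|B_{ij}B_{kl}|\le B_{ij}^2+B_{kl}^2$ and the symmetry of cumulants. This gives \eqref{cum}.

In case (i), $\|S\|\le Cm$, and a cumulant vanishes unless all four indices lie in one cluster. In case (ii), $\|S\|\le C(\sum_j|\psi_j|)^2$, and the sum in \eqref{cum} is at most $C(\sum_j|\psi_j|)^4$. For (iii), apply the definition to $\diag(h)B\diag(h)$. \hfill$\Box$

\section{Proofs of Theorems \ref{t:clu}, \ref{t:hac} and \ref{t:rand}}

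\noindent\textbf{Proof of Theorem~\ref{t:clu}.}
By Theorem~\ref{t:key}, $\nu_u\vartheta/\sigma^2\to_p0$. Apply Lemma~\ref{l:clt}. \hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem~\ref{t:hac}.}
By Lemma~\ref{l:suff}, $\nu_u$ is bounded. The spectral density of the linear process is bounded away from zero, so $\sigma^2\ge c$. Since $d\le n(b+1)$, Theorem~\ref{t:key} gives
\[
\vartheta^2=O_p\big((b+\|M\mu\|^2)/n\big)=o_p(1).
\]

Let $\Sigma_0$ agree with $\Sigma$ on $\cP$ and vanish elsewhere. We have $|\Sigma_{st}|\le C\bar\psi_{|t-s|}$. With $\tau_b=\sum_{k>b}\bar\psi_k^2$,
\[
\|\Sigma-\Sigma_0\|\le C\sum_{k>b}\bar\psi_k\to0,\qquad \|\Sigma-\Sigma_0\|_F^2\le Cn\tau_b.
\]
Monotonicity and summability give $b\tau_b\le b\bar\psi_b\sum_{k>b}\bar\psi_k\to0$. Hence
\[
\vartheta^2\|\Sigma-\Sigma_0\|_F^2=O_p\big(b\tau_b+\|M\mu\|^2\tau_b\big)=o_p(1).
\]
Theorem~\ref{t:bound} now yields $\widehat\sigma^2/\sigma^2\to_p1$.

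Next write $a'u=\sum_sk_s\varepsilon_s$, where $k_s=\sum_ta_th_t\psi_{t-s}$ is $\cG$-measurable and $\psi_j=0$ for $j<0$. We have $\sum_sk_s^2=\sigma^2\ge c$. By Lemma~\ref{l:flat},
\[
\max_s|k_s|\le C\max_t|a_t|\le C\vartheta^{1/2}=o_p(1).
\]
Lyapunov's theorem, applied conditionally on $\cG$, gives $a'u/\sigma\to_d\cN(0,1)$. \hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem~\ref{t:rand}.}
The matrix $M$ does not depend on $\Gamma$, so we take $\Gamma=I$. For a set $\mathcal I$ of at most four indices, let $W_{\mathcal I}$ contain the corresponding rows of $W$, and put
\[
B_{\mathcal I}=\Big(\sum_{i\notin \mathcal I}w_iw_i'\Big)^{-1},\qquad B=(W'W)^{-1}.
\]
The Woodbury identity gives the principal submatrices of $M$:
\begin{equation}\label{wood}
M_{\mathcal I\mathcal I}=(I+W_{\mathcal I}B_{\mathcal I}W_{\mathcal I}')^{-1}.
\end{equation}

\emph{Step 1: a good event.} We use the theorem of \cite{baiyin}. If an $N\times K$ matrix $H$ has i.i.d.\ standardized entries with finite fourth moment and $K/N\to\phi'\in(0,1)$, then the extreme eigenvalues of $H'H/N$ converge to $(1\pm\sqrt{\phi'})^2$.

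Split the rows into $L$ blocks of nearly equal size, where $L$ is fixed and $1-4/L>\phi$. Apply the theorem to the full sample and to each union of $L-4$ blocks. Every set $\mathcal I$ avoids one such union. Hence there is an event $\cE$, with $P(\cE)\to1$, on which
\[
\|W\|^2\le Cn,\qquad \max_{|\mathcal I|\le4}\|B_{\mathcal I}\|\le C/n.
\]
On $\cE$ we have $\|B\|_F^2\asymp1/n$, and \eqref{wood} gives $M_{ii}\ge c$ for all $i$.

On $\cE$, define
\[
\xi_{ij}=-\frac{M_{ij}}{g_ig_jM_{ii}M_{jj}\|B\|_F},\qquad i\ne j.
\]
Set $\xi_{ii}=0$, and set all $\xi_{ij}=0$ outside $\cE$. With $\mathcal I=\{i,j\}$, \eqref{wood} gives $|M_{ij}|\le|w_i'B_{\mathcal I}w_j|$, because the determinant of the matrix being inverted is at least one. The matrix $B_{\mathcal I}$ is independent of $\eta_i,\eta_j$. For $q=4+\delta$, the Marcinkiewicz--Zygmund inequality therefore yields
\begin{equation}\label{mom}
E|\xi_{ij}|^q\le Cn^{q/2}E\big[\|B_{\mathcal I}\eta_j\|^q\,1\{\|B_{\mathcal I}\|\le C/n\}\big]\le C.
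\end{equation}

\emph{Step 2: four entries are asymptotically independent.} Take any sequence of sets $\mathcal I=\{i,j,k,l\}$ of distinct indices. The diagonal entries of $W_{\mathcal I}B_{\mathcal I}W_{\mathcal I}'$ are $O_p(1)$, and the others are $O_p(n^{-1/2})$. Expanding \eqref{wood} around the diagonal gives
\[
M_{ij}=-M_{ii}M_{jj}\,g_ig_j\,\eta_i'B_{\mathcal I}\eta_j+O_p(n^{-1}),
\]
and likewise for the other pairs. The matrix $B_{\mathcal I}-B$ has rank at most four, so $\|B_{\mathcal I}\|_F=\|B\|_F+O_p(n^{-1})$. Thus
\[
\xi_{ij}=\eta_i'\bar B\eta_j+o_p(1),\qquad \bar B=B_{\mathcal I}/\|B_{\mathcal I}\|_F,\qquad \|\bar B\|=O_p(n^{-1/2}).
\]

Given $\bar B$, the variable $\|\bar B\eta_j\|^2$ has mean one and $\eta_j'\bar B^2\eta_l$ has mean zero. Both have variance at most $C\|\bar B\|^2$. The sum of the fourth powers of the entries of $\bar B\eta_j$ has mean at most $C\|\bar B\|^2$. Hence $\bar B\eta_j$ and $\bar B\eta_l$ are asymptotically orthonormal, and their largest entries tend to zero in probability.

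Condition on these two vectors, and apply Lyapunov's theorem to the independent vectors $\eta_i$ and $\eta_k$. We obtain
\begin{equation}\label{four}
(\xi_{ij},\xi_{jk},\xi_{kl},\xi_{li})\to_d\cN(0,I_4).
\end{equation}

\emph{Step 3: the matrix of squares.} Fix $T>1$ and let $e_T=E\min(\zeta^2,T)$, where $\zeta\sim\cN(0,1)$. Define matrices $F$ and $R$ with zero diagonals and off-diagonal entries
\[
F_{ij}=n^{-1}\big(\min(\xi_{ij}^2,T)-e_T\big),\qquad R_{ij}=n^{-1}(\xi_{ij}^2-T)_+.
\]
In $E\tr F^4$, the terms with a repeated index contribute $O(T^4/n)$. By \eqref{four} and bounded convergence, the terms with distinct indices are $o(n^{-4})$ uniformly. Hence $\|F\|=o_p(1)$.

By \eqref{mom}, $E\|R\|_F^2\le CT^{-\delta/2}$. Also $e_T\to1$ as $T\to\infty$. Letting first $n$ and then $T$ tend to infinity, we find
\[
n^{-1}\big\|(\xi_{ij}^2)_{i,j}-\mathbf 1\mathbf 1'\big\|=o_p(1).
\]
Put $\alpha_i=g_i^2M_{ii}^2\le C$. On $\cE$ we have $M_{ij}^2=\|B\|_F^2\alpha_i\alpha_j\xi_{ij}^2$ for $i\ne j$. Therefore, in spectral norm,
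\[
M\circ M=\diag(M_{11}^2,\dots,M_{nn}^2)+\|B\|_F^2\,\alpha\alpha'+o_p(1).
\]
This proves the first claim. By \eqref{diagest}, $\vartheta^2\le C\sum_ia_i^4\le C\max_ia_i^2$ with probability tending to one. Lemma~\ref{l:clt} gives the second claim. \hfill$\Box$

\section{Proofs of Theorem \ref{t:minimax}, Corollary \ref{c:sharp} and Example \ref{ex:half}}\label{p:lim}

\noindent\textbf{Proof of Theorem~\ref{t:minimax}.}
(i) Let $\mathcal D=\{D\in\cS:\|D\|\le1\}$, and let $A$ range over the symmetric matrices with $A=MAM$. For fixed $D$, the infimum of $\|A\|_F-\langle A,D\rangle$ is zero if $\|MDM\|_F\le1$, and is $-\infty$ otherwise. Hence
\[
\kappa=\max_{D\in\mathcal D}\inf_A\big\{\|A\|_F+\langle aa'-A,D\rangle\big\}.
\]
The expression in braces is continuous, convex in $A$ and affine in $D$, and $\mathcal D$ is compact and convex. By the minimax theorem \citep{sion}, the two operations can be interchanged:
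\[
\kappa=\inf_A\Big\{\|A\|_F+\max_{D\in\mathcal D}|\langle aa'-A,D\rangle|\Big\}.
\]
The infimum is attained because the objective is coercive. Apply Lemma~\ref{l:quad} to a minimizer, with $\nu_u=3$ and $\tfrac23\Sigma\in\mathcal D$. This proves (i).

(ii) We use Le Cam's two-point method. Let $D$ attain the maximum in \eqref{kappa}. Consider normal noise with covariance matrix $\Sigma^{(0)}=I$ or $\Sigma^{(1)}=I+D/2$. Both choices belong to $\mathcal M$, and their values of $\sigma^2$ differ by $\kappa/2$.

Let $Q=M-P_X$, so that $I-Q$ projects onto the column space of $(X,W)$. Draw $(\beta,\gamma)$ from a prior under which $X\beta+W\gamma\sim\cN(0,\tau(I-Q))$. The two marginal laws of $y$ are
\[
P_j=\cN(0,\Omega_j),\qquad \Omega_j=\Sigma^{(j)}+\tau(I-Q),\qquad j=0,1.
\]
The eigenvalues $\lambda_i$ of $F=\Omega_0^{-1/2}(D/2)\Omega_0^{-1/2}$ lie in $[-1/2,1/2]$. The Kullback--Leibler divergence of $P_1$ from $P_0$ is
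\[
\tfrac12\sum_i\big(\lambda_i-\log(1+\lambda_i)\big)\le\tfrac12\|F\|_F^2.
\]
As $\tau\to\infty$, $\Omega_0^{-1/2}\to Q$, so this bound tends to $\|QDQ\|_F^2/8\le1/8$. By Pinsker's inequality, the total variation distance is at most $1/3$ for large $\tau$.

No estimate can be at distance less than $\kappa/4$ from both values of $\sigma^2$. The two error probabilities therefore sum to at least $2/3$. One of them is at least $1/3$. It is an average over $(\beta,\gamma)$, so the supremum over $\mathcal M$ is also at least $1/3$. \hfill$\Box$

\medskip\noindent\textbf{Proof of Corollary~\ref{c:sharp}.}
For the upper bound, pass to a subsequence along which $\sqrt{nm}/r$ either tends to zero or is bounded away from zero. In the first case use $\kappa\le\vartheta$ and Theorem~\ref{t:key} with $\mu=0$, $\nu_x=\sqrt2$ and $d\le nm$. In the second case use $\kappa\le1$.

For the lower bound, let $G$ be an $n\times r$ matrix of i.i.d.\ $\cN(0,1)$ variables with first column $z$. By rotation invariance, $(M,a)$ has the same law as $(G(G'G)^{-1}G',\,z/\|z\|)$. We use this representation.

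Let $z_j\in\mathbb R^m$ be the part of $z$ in cluster $j$, and put $\pi_m=P(\chi^2_m>m)$. Note that $\inf_m\pi_m>0$. Let $D$ be block diagonal with blocks
\[
D_j=1\{\|z_j\|^2>m\}\frac{z_jz_j'}{\|z_j\|^2}-\frac{\pi_m}{m}I_m.
\]
Then $D\in\cS$, $\|D\|\le1$ and $\|D\|_F^2\le2n/m$. The variables $\tr D_j$ are independent and centred, so $E(\tr D)^2\le n/m$. Furthermore,
\[
E[z_j'D_jz_j]=\pi_m(m-1)+E(\chi^2_m-m)_+\ge cm,\qquad \var(z_j'D_jz_j)\le Cm^2.
\]
Since $n/m\to\infty$, Chebyshev's inequality gives $a'Da\ge c$ with probability tending to one.

We claim that
\begin{equation}\label{mdm}
\|MDM\|_F^2=O_p\big(1+r^2/(nm)\big).
\end{equation}
If $r>n/2$, this follows from $\|D\|_F^2\le2n/m$. Let $r\le n/2$. Then $\lambda_{\min}(G'G)\ge cn$ with probability tending to one, and $\|MDM\|_F\le\|G'DG\|_F/\lambda_{\min}(G'G)$. The other columns of $G$ are independent of $(z,D)$, so
\[
E\big[\|G'DG\|_F^2\,\big|\,z\big]=(z'Dz)^2+2(r-1)\|Dz\|^2+(r-1)(\tr D)^2+r(r-1)\|D\|_F^2.
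\]
The mean of the right-hand side is at most $C(n^2+r^2n/m)$. This proves \eqref{mdm}.

The matrix $D/\max\{1,\|MDM\|_F\}$ is admissible in \eqref{kappa}, which gives the lower bound. The remaining claims follow from Theorems~\ref{t:bound}, \ref{t:key} and~\ref{t:minimax}. \hfill$\Box$

\medskip\noindent\textbf{Proof of the claim in Example~\ref{ex:half}.}
Let $e_k=n^{-1/2}(e^{2\pi\mathrm ikt/n})_{t=1}^n$. The range of $M$ is spanned by $e_k$, $k_0\le k\le n-k_0$. Take $D=\diag(\cos(4\pi k_0t/n))$. Then $e_k^*De_l$ equals $1/2$ if $k-l\equiv\pm2k_0\pmod n$, and is zero otherwise.

Within the range of $M$ we have $|k-l|\le n-2k_0<2k_0$. The congruence therefore holds only for $\{k,l\}=\{k_0,n-k_0\}$. Hence
\[
MDM=\tfrac12\big(e_{k_0}e_{n-k_0}^*+e_{n-k_0}e_{k_0}^*\big),\qquad \|MDM\|_F=2^{-1/2},
\]
and $D$ is admissible in \eqref{kappa}.

The mean of $x$ is $\mu=\tfrac12\sqrt n\,(e_{k_0}+e_{n-k_0})$. It satisfies $M\mu=\mu$, $\|\mu\|^2=n/2$ and $\mu'D\mu=n/4$. Thus
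\[
x'MDMx=n/4+O_p(\sqrt n),\qquad x'Mx=n/2+r+O_p(\sqrt n).
\]
Since $r\le n/2+1$, we obtain $\kappa\ge a'Da\ge1/4-o_p(1)$. \hfill$\Box$

\section{Auxiliary lemmas}\label{p:aux}

\begin{lemma}\label{l:quad}
Let Assumption~\ref{a:u} hold in model \eqref{model}. For every symmetric $\cG$-measurable matrix $A=MAM$,
\[
E\big[|\widehat u'A\widehat u-\sigma^2|\,\big|\,\cG\big]\le4p\,\nu_u\|A\|_F+|\langle A-aa',\Sigma\rangle|.
\]
\end{lemma}

\noindent\textbf{Proof.}
All expectations are conditional on $\cG$. We have
\[
\widehat u'A\widehat u=u'Au-2(P_Xu)'(P_XAu)+(P_Xu)'A(P_Xu).
\]
The first term has mean $\langle A,\Sigma\rangle$ and standard deviation at most $\nu_u\|A\|_F$. Moreover,
\[
E\|P_Xu\|^2\le p\nu_u,\qquad E\|P_XAu\|^2\le\nu_u\|A\|_F^2.
\]
The other two terms therefore have absolute means at most $2\sqrt p\,\nu_u\|A\|_F$ and $p\nu_u\|A\|_F$. Finally, $\sigma^2=\langle aa',\Sigma\rangle$ and $1+2\sqrt p+p\le4p$. \hfill$\Box$

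\begin{lemma}\label{l:flat}
Partition the sample into clusters such that $\cP$ contains all pairs within a cluster. Let $a_{(j)}$ be the part of $a$ in cluster $j$. Then $\sum_j\|a_{(j)}\|^4\le\vartheta^2$. In particular, $\max_ia_i^2\le\vartheta$ for every $\cP$.
\end{lemma}

\noindent\textbf{Proof.}
Let $D\in\cS$ be block diagonal with blocks $a_{(j)}a_{(j)}'$. Then
\[
\|D\|_F^2=\sum_j\|a_{(j)}\|^4=a'Da=\langle\Pi(aa'),MDM\rangle\le\vartheta\|D\|_F.
\]
For the last claim, take clusters of size one. \hfill$\Box$

\begin{lemma}\label{l:clt}
Let Assumption~\ref{a:u} hold, and let $\cP$ consist of the pairs within clusters. Suppose that, given $\cG$, the clusters $u_{(j)}$ form a martingale difference sequence. If $\nu_u\vartheta/\sigma^2\to_p0$, then $\widehat\sigma^2/\sigma^2\to_p1$ and $t_n\to_d\cN(0,1)$.
\end{lemma}

\noindent\textbf{Proof.}
Distinct clusters are uncorrelated, so $\Sigma\in\cS$. The first claim follows from Theorem~\ref{t:bound}.

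For the second, it suffices to work along a subsequence on which $\nu_u\vartheta/\sigma^2\to0$ almost surely, and to condition on $\cG$. Put $\zeta_j=a_{(j)}'u_{(j)}/\sigma$. With $D$ as in the proof of Lemma~\ref{l:flat}, we have $\sum_j\zeta_j^2=u'Du/\sigma^2$. This variable has mean one and variance at most $\nu_u^2\vartheta^2/\sigma^4$.

Regularity, applied to a single block of $D$, gives $E\zeta_j^4\le2\nu_u^2\|a_{(j)}\|^4/\sigma^4$. By Lemma~\ref{l:flat},
\[
E\max_j\zeta_j^4\le2\nu_u^2\vartheta^2/\sigma^4\to0.
\]
A martingale difference array with $\sum_j\zeta_j^2\to_p1$ and $E\max_j\zeta_j^2\to0$ satisfies $\sum_j\zeta_j\to_d\cN(0,1)$. This is Theorem~3.2 of \cite{hh}, whose nesting condition is not needed when the limiting variance is constant. Since $t_n=(\sigma/\widehat\sigma)\sum_j\zeta_j$ with probability tending to one, the proof is complete. \hfill$\Box$

\end{document}
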